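\documentclass[showkeys,amsmath,amssymb]{revtex4}

\newcommand{\fp}{\mathrm{Pf}\!\int_0^\infty}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Sphere as a Local Minimum of the Casimir Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir energy of a thin, nearly spherical shell is obtained exactly to second order in an arbitrary deformation. Both the massless Dirichlet scalar and the electromagnetic field with a perfectly conducting wall are treated. We show that at fixed volume, or fixed area, every multipole $J\geq2$ raises the zeta regularized energy, with a coefficient that grows as $J^5$. The sphere is therefore a strict local minimum for both fields. For the scalar this reverses the conclusion of Ahmedov and Duru.
\end{abstract}
\keywords{Casimir energy, shape deformations, stability of the sphere}

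\maketitle

\section{Introduction}

The Casimir energy of a thin spherical shell is positive for the electromagnetic field \cite{Boyer} and for the massless scalar field with the Dirichlet condition \cite{BM}. Much less is known about its dependence on the shape. The first question is whether the energy rises or falls when the sphere is deformed at constant volume.

Several approaches bear on this question. Balian and Duplantier developed a multiple scattering expansion for arbitrary conductors and examined the stability of a plane foil \cite{BD}. Straley and Kolomeisky evaluated this expansion numerically for some families of closed surfaces, among them ellipsoids of revolution \cite{SK}. The quadratic response of a flat mirror is known and varies as the fifth power of the wave number \cite{GK}. For the scalar field a curvature expansion of the effective action has recently been applied to radiation from an oscillating sphere \cite{Boasso}. Kitson and Signal expanded the scalar energy of a spheroid in the eccentricity $e$. They found no term of order $e^2$ at fixed volume, and conjectured the same for the electromagnetic field \cite{KS}. Stability is decided only at the next order. Arbitrary static deformations of the Dirichlet sphere were taken up by Ahmedov and Duru \cite{AD}. From an approximate second order formula they concluded that a multipole $J$ lowers the energy, by an amount growing as $J^3$.

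Here we find the second variation without approximation, for both fields, and determine its sign for every multipole. Let the shell be $r=e^{\varphi(\vec n)}$, let $\varphi_J$ be the part of $\varphi$ with angular momentum $J$, and let $\av{\cdot}$ be the average over the unit sphere. If $R_V$ is the radius of the ball of the same volume and $E_0$ is the energy of the unit sphere, we obtain
\begin{equation}\label{main}
R_VE=E_0+\sum_{J\geq2}h_J\av{\varphi_J^2}+O(\varphi^3),\qquad h_J>0\ \ \text{for all } J\geq2 .
\end{equation}
The proof rests on an identity which writes $h_J$ as a positive combination of $E_0$, $h_2$ and the integral of a nonnegative function. Only $h_2$ then has to be estimated, and this is done with differential inequalities for Bessel functions. The published values of $E_0$ are the only numerical input.

Section II fixes the regularization and collects the formulas for the sphere.

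Section III derives the second variation.

Section IV determines its sign and its growth with $J$.

Section V draws the consequences for the shape dependence and explains the disagreement with Ref.~\cite{AD}.

The Appendices contain the calculations for $J=1$ and $J=2$.

\section{A Short Account of the Regularization}

Let $\Sigma$ be a smooth closed surface. Let $H_\Sigma$ be $-\Delta$ with the Dirichlet condition, or $\mathrm{curl}\,\mathrm{curl}$ with vanishing tangential electric field, on both sides of $\Sigma$. Put $G_\Sigma=(H_\Sigma+\omega^2)^{-1}$, let $G$ be the free Green function, and define $F(\omega)$ by
\begin{equation}\label{F}
\frac{\partial F}{\partial\omega^2}=\Tr(G_\Sigma-G).
\end{equation}
The trace exists after enough differentiations in $\omega^2$. In the electromagnetic case one first multiplies by a power of $\omega^2$, so that the static longitudinal fields drop out. Thus $F$ is fixed up to a finite combination of $\ln\omega$ and integer powers of $\omega^2$. We write $\doteq$ for equality up to such terms. All divergent traces and angular momentum sums at fixed $\omega$ are understood in this way. The differentiated series converge absolutely and may be rearranged.

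The zeta function is
\begin{equation}
\zeta(z)=\frac{\sin\pi z}{\pi}\int_0^\infty d\omega\,\omega^{-2z}F'(\omega),
\end{equation}
where the parts $\omega<1$ and $\omega>1$ are continued in $z$ separately. The undetermined terms of $F$ contribute zero. We use two standard facts about elliptic boundary problems \cite{Kirsten,Grubb}. First, $F$ has a large $\omega$ expansion given by the heat kernel coefficients, and $F$, this expansion and its remainder depend smoothly on $\Sigma$. Second, the coefficient $a_2$ cancels between the two sides of a thin shell, so the expansion has no $1/\omega$ term. Integration by parts then gives
\begin{equation}\label{E}
E=\frac12\zeta(-1/2)=\frac1{2\pi}\fp F\,d\omega ,
\end{equation}
where $\mathrm{Pf}$ denotes the Hadamard finite part. This energy is a smooth functional of $\Sigma$.

For the unit sphere we use the notation
\begin{equation}
\nu=l+\tfrac12,\qquad L=l(l+1),\qquad \rho=\sqrt{\omega^2+L},\qquad \tau=L/\rho^2 .
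\end{equation}
The radial functions inside $(+)$ and outside $(-)$ are $\psi_l^+=\sqrt{\pi\omega/2}\,I_\nu(\omega)$ and $\psi_l^-=\sqrt{2\omega/\pi}\,K_\nu(\omega)$. They solve $\omega^2\psi''=\rho^2\psi$. With a dot for $\omega\,\partial/\partial\omega$, we have on either side
\begin{equation}\label{Ric}
x_l\equiv\frac{\omega\psi_l'}{\psi_l},\qquad
y_l\equiv\frac{\omega\psi_l''}{\psi_l'}=\frac{\rho^2}{x_l},\qquad
\dot x_l=\rho^2+x_l-x_l^2 .
\end{equation}
We also define
\begin{equation}
p_l=\psi_l^+\psi_l^-,\qquad \sigma_l=p_l',\qquad g_l=\ln 2p_l,\qquad f_l=-\ln(1-\sigma_l^2).
\end{equation}
The Wronskian gives $1-\sigma_l^2=-4p_l\,\psi_l^{+\prime}\psi_l^{-\prime}>0$, and therefore
\begin{equation}\label{sums}
x_l^++x_l^-=\dot g_l,\qquad y_l^++y_l^-=-\dot g_l-\dot f_l .
\end{equation}
The uniform (Debye) expansion \cite{Olver} takes the form
\begin{equation}\label{Debye}
x_l^\pm\sim\pm\rho+\frac\tau2\pm\frac{\tau(6-5\tau)}{8\rho}+\cdots .
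\end{equation}
By (\ref{Ric}), each term after the first is a power of $\pm1/\rho$ times a polynomial in $\tau$ without constant term.

Odd powers of $\rho$ cancel when the two sides are added. The summands $F_l(\omega)$ met below therefore have uniform expansions in terms $(2l+1)r(L)\omega^{2j}\rho^{-2k}$, with $r$ rational. For such summands
\begin{equation}\label{rule}
\fp d\omega\sum_lF_l={\sum_l}'\ \fp F_l\,d\omega ,
\end{equation}
where the prime means that divergent powers of $\nu$ are summed with the Hurwitz zeta function. Indeed, the remainder of the expansion is absolutely summable and integrable. An explicit term, multiplied by the regulator $\omega^{-\epsilon}$, integrates to $(2l+1)r(L)L^{j-k+(1-\epsilon)/2}$ times a beta function regular at $\epsilon=0$. The sum over $l$ converges for large $\mathrm{Re}\,\epsilon$. Only powers $\nu^{2i-\epsilon}$ with integer $i$ occur, so the Hurwitz functions are regular at $\epsilon=0$. In particular $\sum'_{l\geq0}1=0$ and $\sum'_{l\geq1}1=-1$.

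For the sphere itself $F_0\doteq\sum_{l\geq0}(2l+1)g_l$ in the scalar case and $F_0\doteq-\sum_{l\geq1}(2l+1)f_l$ in the electromagnetic case. The energies are \cite{Boyer,BM}
\begin{equation}\label{E0}
E_0=0.00281\ldots\ \ \text{(scalar)},\qquad E_0=0.04617\ldots\ \ \text{(electromagnetic)}.
\end{equation}
We need only that both are positive and that the first is less than $0.003$.

\section{Second Variation of the Vacuum Energy}

We start from the known representation of $F$ as a boundary determinant \cite{BRW}. Let ${\cal S}$ send a source on $\Sigma$, a scalar density or a tangential current, to the field it produces through $G$. Let $S$ give the boundary value of this field, or its tangential part. Then $G_\Sigma=G-{\cal S}S^{-1}{\cal S}^T$. The identity $G^2=-\partial G/\partial\omega^2$ gives ${\cal S}^T{\cal S}=-\partial S/\partial\omega^2$, so (\ref{F}) becomes $F\doteq\ln\det S$. We carry all boundary data to the unit sphere by the map $\vec n\mapsto e^{\varphi}\vec n$, treating the electric field as a one-form.

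For $r<r'$ the free Green function is a sum of products of a regular partial wave at $r$ and a decaying one at $r'$. Normalize the waves so that their boundary values on the unit sphere are real orthonormal harmonics. Let $M^\pm$ send each harmonic to the boundary value of the corresponding wave on $\Sigma$. Then, as a power series in $\varphi$,
\begin{equation}\label{fact}
S=M^+S_0\,(M^-)^T ,
\end{equation}
where $S_0$ belongs to the sphere. To see this, put the observation point on the smaller surface $r=e^{\varphi-\delta}$. For fixed $\delta>0$ and small $\varphi$ the partial wave series converges and has the factorized form. The field of a smooth source is smooth up to $\Sigma$ from the inside, jointly with the deformation parameter. Hence $\delta\to0$ can be taken in each Taylor coefficient. Convergence of the partial wave series on $\Sigma$ itself is not needed.

The Taylor coefficients are finite products of multiplications by $\varphi$ or $d\varphi$ and of functions of $l$ and $\omega$. Apart from explicit powers of $\omega^2$, each derivative in $\omega^2$ lowers the order of these functions in $l$ by two. After enough derivatives the traces converge and are cyclic. Order by order we thus have
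\begin{equation}\label{split}
F\doteq F_0+\Tr\ln M^++\Tr\ln M^- .
\end{equation}
We now drop the label $\pm$.

The scalar wave is $\psi_l(\omega r)Y_{lm}/(r\psi_l(\omega))$. On $\Sigma$ the factor $1/r=e^{-\varphi}$ is independent of $\omega$ and can be omitted. There remains
\begin{equation}\label{Ms}
MY_{lm}=\left[1+x_l\varphi+\tfrac12(x_l^2+\dot x_l)\varphi^2+\cdots\right]Y_{lm}.
\end{equation}

The two electromagnetic waves are proportional to $\psi_l(\omega r)\,{*dY}$ and $\partial_r\psi_l(\omega r)\,dY+L\psi_l(\omega r)Y\,dr/r^2$, where $Y=Y_{lm}$, $l\geq1$, and $*$ is rotation by a right angle. Their normalized boundary values are $a=*dY/\sqrt L$ and $b=dY/\sqrt L$. Since $dr=r\,d\varphi$ on $\Sigma$, we find to second order
\begin{eqnarray}
Ma&=&\left[1+x_l\varphi+\tfrac12(x_l^2+\dot x_l)\varphi^2\right]a,\nonumber\\
Mb&=&\left[1+y_l\varphi+\tfrac12(y_l^2+\dot y_l)\varphi^2\right]b+\frac{\sqrt L}{x_l}\left[1+(x_l-1)\varphi\right]Y\,d\varphi .\label{Me}
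\end{eqnarray}
The last term has zero trace because $\sum_mY_{lm}\,dY_{lm}=0$. The first order part $M_1$ acts on $b$ as
\begin{equation}
M_1b=x_l^{-1}\left[\omega^2\varphi\, b+\sqrt L\,d(\varphi Y)\right].
\end{equation}
Let primes label a second harmonic and let $(\cdot,\cdot)$ be the $L^2$ product. From $(a',d(\varphi Y))=0$ and $(b',d(\varphi Y))=\sqrt{L'}\,(Y',\varphi Y)$ we get
\begin{equation}\label{M1}
\Tr M_1^2=\sum\left\{x_lx_{l'}(a',\varphi a)^2+\frac{[\omega^2(b',\varphi b)+\sqrt{LL'}\,(Y',\varphi Y)]^2}{x_lx_{l'}}+2\omega^2\frac{x_{l'}}{x_l}(a',\varphi b)^2\right\}.
\end{equation}

The two fields can now be treated together. Define the symmetric operator
\begin{equation}\label{A}
A=\sum_{lm}x_l\,|Y)(Y|\quad\text{(scalar)},\qquad
A=\sum_{lm}\Big[x_l\,|a)(a|+\frac1{x_l}\,|v)(v|\Big]\quad\text{(electromagnetic)}.
\end{equation}
The second operator acts on pairs consisting of a one-form and a function, and $v$ is the pair with entries $\omega b$ and $\sqrt L\,Y$. Its nonzero eigenvalues are $x_l$ and $y_l$, and (\ref{M1}) equals $\Tr\varphi A\varphi A$. In both cases
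\begin{equation}\label{lnM}
\Tr\ln M\doteq\av\varphi\,\Tr A+\tfrac12\av{\varphi^2}\,\Tr(\dot A+A^2)-\tfrac12\Tr\varphi A\varphi A+O(\varphi^3).
\end{equation}

For a polynomial $P$, let $A_P$ be the operator with kernel $P(\vec n\cdot\vec n')A(\vec n,\vec n')$. Rotation invariance and the addition theorem give
\begin{equation}\label{BJ}
\Tr\varphi A\varphi A\doteq\sum_J\av{\varphi_J^2}B_J,\qquad B_J=\Tr A_{P_J}A ,
\end{equation}
with $P_J$ the Legendre polynomial. By (\ref{sums}), $\Tr A^++\Tr A^-\doteq\dot F_0$. Under the integral (\ref{E}) each dot on $F_0$ gives a factor $-1$. Therefore
\begin{equation}\label{second}
E=E_0\av{e^{-\varphi}}+\sum_{J\geq1}Q_J\av{\varphi_J^2}+O(\varphi^3),\qquad
Q_J=\frac1{4\pi}\fp d\omega\sum_\pm(B_0-B_J).
\end{equation}

To make this explicit put $\lambda=J(J+1)$, $c=(L+L'-\lambda)/2$ and
\begin{equation}
w_{ll'}=(2l+1)(2l'+1)\begin{pmatrix}l&l'&J\\0&0&0\end{pmatrix}^2,\qquad
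\tilde w_{ll'}=(2l+1)(2l'+1)\begin{pmatrix}l&l'&J\\1&-1&0\end{pmatrix}^2 .
\end{equation}
For $\varphi=\varphi_J$, integration by parts gives $(a',\varphi a)=(b',\varphi b)=c\,(Y',\varphi Y)/\sqrt{LL'}$. The integrals of three harmonics \cite{Edmonds} then yield
\begin{equation}\label{Bs}
B_J=\sum_{l,l'\geq0}w_{ll'}\,x_lx_{l'}
\end{equation}
for the scalar field, and
\begin{equation}\label{Be}
B_J=\sum_{l,l'\geq1}\frac{w_{ll'}}{LL'}\left[c^2x_lx_{l'}+\frac{(\omega^2c+LL')^2}{x_lx_{l'}}\right]
+2\omega^2\sum_{\substack{l,l'\geq1\\ l+l'+J\ \mathrm{odd}}}\tilde w_{ll'}\frac{x_{l'}}{x_l}
\end{equation}
for the electromagnetic field.

\section{Multipole Deformations of the Sphere}

Since $R_V^3=\av{e^{3\varphi}}$, we have $R_V\av{e^{-\varphi}}=1+2\sum_{J\geq1}\av{\varphi_J^2}+O(\varphi^3)$. The coefficient of $\av{\varphi_J^2}$ in $R_VE$ is thus
\begin{equation}
h_J=Q_J+2E_0,\qquad J\geq1 .
\end{equation}
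A dipole deformation is a translation to first order, so $h_1$ must vanish. Appendix A verifies this directly from (\ref{Bs}) and (\ref{Be}). It also reduces $h_2$ to a convergent series, from which Appendix C obtains
\begin{equation}\label{h2}
h_2>\frac1{50}\ \ \text{(scalar)},\qquad h_2>\frac1{10}\ \ \text{(electromagnetic)}.
\end{equation}
We now show that these two multipoles control all the others.

Put $\vec n\cdot\vec n'=1-2s$, so that $|\vec n-\vec n'|=2\sqrt s$. Consider the linear functional on polynomials
\begin{equation}
{\cal L}(P)=\frac1{4\pi}\fp d\omega\sum_\pm\Tr A_PA ,
\end{equation}
for which $Q_J={\cal L}(1-P_J)$. From $1-P_1=2s$, $1-P_2=6s-6s^2$ and $h_1=0$ we obtain
\begin{equation}\label{moments}
{\cal L}(s)=-E_0,\qquad {\cal L}(s^2)=-\tfrac16(h_2+4E_0).
\end{equation}
Next subtract $P_J$ from its Taylor polynomial of second degree:
\begin{equation}\label{Pi}
\Pi_J(s)=1-\lambda s+\tfrac14\lambda(\lambda-2)s^2-P_J(1-2s)
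=\int_{1-2s}^1du\,(u-1+2s)\left[P_J''(1)-P_J''(u)\right].
\end{equation}
The Gegenbauer polynomial $P_J''=3C^{(5/2)}_{J-2}$ takes its largest modulus on $[-1,1]$ at $u=1$. Hence $\Pi_J\geq0$. Also $\Pi_J=O(s^3)$.

On $\Pi_J$ the functional ${\cal L}$ needs no regularization. To show this we need the short distance behavior of $A$. The scalar $A$ is the function $x$ of the Laplacian on the sphere. The electromagnetic $A$ has the blocks
\begin{equation}
\frac{\omega^2}{x}+\frac{x^2-\omega^2}{Lx}\,d^\dagger d\ \ \text{on one-forms},\qquad
\frac Lx\ \ \text{on functions},\qquad
\frac\omega x\,d,\ \ \frac\omega x\,d^\dagger\ \ \text{between them}.
\end{equation}
By (\ref{Debye}), every term in the expansion of $x^2-\omega^2$ contains a factor $L$. So in both cases $A$ is a finite sum of differential operators, polynomial in $\omega$, times powers of $\rho$, plus a remainder of arbitrarily negative order in $\rho$. It is therefore a pseudodifferential operator of order one with parameter $\omega$. The standard estimate for such a kernel off the diagonal \cite{Grubb} is
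\begin{equation}\label{kernel}
|A(\vec n,\vec n')|\leq C_N\,s^{-3/2}(1+\omega\sqrt s)^{-N}\qquad\text{for every }N,
\end{equation}
where $|A|^2$ is the sum of the squared matrix entries. The difference between $A$ and the flat kernel of its principal symbol obeys the same bound with $s^{-1}$ in place of $s^{-3/2}$.

The factor $\Pi_J$ vanishes to sixth order in $|\vec n-\vec n'|$ and lowers the order of $A$ by six. Thus $A_{\Pi_J}A$ has order $-4$ and is of trace class. Its trace is the absolutely convergent integral $\int d\Omega\,d\Omega'\,\Pi_J|A|^2$, with no contact term. By (\ref{kernel}),
\begin{equation}\label{W}
0\leq W(s)\equiv4\pi\sum_\pm\int_0^\infty d\omega\,|A^\pm(\vec n,\vec n')|^2\leq Cs^{-7/2}.
\end{equation}
The frequency integral therefore converges too, and ${\cal L}(\Pi_J)=\int_0^1\Pi_JW\,ds$. Applying ${\cal L}$ to (\ref{Pi}) and using (\ref{moments}), we arrive at
\begin{equation}\label{identity}
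h_J=\frac{\lambda(\lambda-2)}{24}\,h_2+\frac{(\lambda-2)(\lambda-6)}6\,E_0+\int_0^1ds\,\Pi_J(s)W(s).
\end{equation}
For $J\geq2$ the last two terms are nonnegative. Together with (\ref{h2}) this gives, for both fields,
\begin{equation}\label{lower}
h_J\geq\frac{(J-1)J(J+1)(J+2)}{24}\,h_2>0,\qquad J\geq2,
\end{equation}
which establishes (\ref{main}).

The growth with $J$ follows from the principal symbol. Combine the tangential wave vector and $\omega$ into a three-vector $\vec k$, and let $\vec X$ be the conjugate separation in space and Euclidean time. The scalar symbol is $\pm|\vec k|$, with kernel $\mp1/(\pi^2X^4)$. After a constant change of phase of the function component, the electromagnetic symbol is $\pm|\vec k|(\delta_{ij}-\hat k_i\hat k_j)$. Its kernel is $\pm(4\hat X_i\hat X_j-2\delta_{ij})/(\pi^2X^4)$. The squared norm is $\kappa/(\pi^4X^8)$, with $\kappa=1$ and $\kappa=12$ respectively. Parseval's identity in the time variable gives
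\begin{equation}
W(s)=\frac{5\kappa}{256\pi}\,s^{-7/2}\left(1+O(\sqrt s)\right).
\end{equation}
Now set $s=u^2/4\lambda$. Then $0\leq\Pi_J\leq C\min(u^4,u^6)$ uniformly in $J$, and $\Pi_J\to1-u^2/4+u^4/64-J_0(u)$. The Mellin transform of the Bessel function $J_0$ gives
\begin{equation}
\int_0^\infty\frac{du}{u^6}\Big[1-\frac{u^2}4+\frac{u^4}{64}-J_0(u)\Big]=-\frac{\Gamma(-5/2)}{64\,\Gamma(7/2)}=\frac1{225}.
\end{equation}
The first two terms of (\ref{identity}) are $O(J^4)$. Dominated convergence in the third yields
\begin{equation}\label{asym}
h_J\sim\frac{J^5}{180\pi}\ \ \text{(scalar)},\qquad h_J\sim\frac{J^5}{15\pi}\ \ \text{(electromagnetic)}.
\end{equation}
Short ripples thus obey the fifth power law known for a flat mirror \cite{BD,GK}.

\section{Stability of the Spherical Shape, Discussion}

The positivity of the $h_J$ extends to small finite deformations by the usual interpolation argument (see Ref.~\cite{Seck} for a recent use in another shape problem). The product $R_VE$ is invariant under translations and dilations. By the implicit function theorem these can be used to make $\varphi_0=\varphi_1=0$. Since $E$ is smooth, the remainder in (\ref{main}) is bounded near the sphere by $C\|\varphi\|_{H^m}^3$ for some Sobolev index $m$. H\"older's inequality gives $\|\varphi\|^3_{H^m}\leq\|\varphi\|^2_{L^2}\|\varphi\|_{H^{3m}}$. As $h_J\geq h_2>0$, the remainder is absorbed once $\|\varphi\|_{H^{3m}}$ is small enough, and
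\begin{equation}\label{local}
R_VE-E_0\geq\frac12\sum_{J\geq2}h_J\av{\varphi_J^2}.
\end{equation}
Among smooth shells of given volume the sphere is therefore a strict local minimum, up to translations.

The same holds at given area. Let $R_A$ be the radius of the sphere of equal area. The isoperimetric inequality gives $R_A\geq R_V$, and $E>0$ near the sphere, so (\ref{local}) holds for $R_AE$ as well. Expansion of the area shows that $h_J$ is then replaced by $h_J+(\lambda-2)E_0/4$ in (\ref{main}).

As an example take a prolate spheroid with major semiaxis $R$ and eccentricity $e$. Here $\varphi=\text{const}+\frac13e^2P_2(\cos\theta)+O(e^4)$ and $R_V=R(1-e^2)^{1/3}$. Hence
\begin{equation}
E=\frac1R\left[E_0\Big(1+\frac{e^2}3+\frac{2e^4}9\Big)+\frac{h_2}{45}\,e^4+O(e^6)\right].
\end{equation}
The $e^2$ term agrees with the scalar result of Ref.~\cite{KS} and proves the electromagnetic conjecture made there. The $e^4$ term is given by the series (\ref{h2s}) and (\ref{h2e}) below.

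The function $H(J)$ of Ref.~\cite{AD} corresponds to our $Q_J/E_0$. Translation invariance requires $H(1)=-2$, whereas the approximation $-3.03J^3-3.37J^2-0.52J$ given there has the value $-6.92$. The difference at large $J$ can be traced as well. Since $\sum_{l'}w_{ll'}=2l+1$, our scalar formula can be written as
\begin{equation}
Q_J=\frac1{16\pi}\fp d\omega\sum_{l,l'}w_{ll'}\left[(\dot g_l-\dot g_{l'})^2+\Big(\frac1{I_\nu K_\nu}-\frac1{I_{\nu'}K_{\nu'}}\Big)^2\right].
\end{equation}
The expression of Ref.~\cite{AD} contains only a square of the first type. The second square comes from $x^+-x^-=1/(I_\nu K_\nu)$. It carries the principal symbol of $A$ and produces the positive $J^5$ term.

Up to normalization, $W$ is the time integrated correlation function of the pressure on the wall, known in boundary field theory as the two-point function of the displacement operator \cite{MO}. Its positivity does not by itself fix the sign of $Q_J$, because the integral of $(1-P_J)W$ diverges. The identity (\ref{identity}) confines the effect of the regularization to the two numbers in (\ref{moments}).

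These results are local in the space of shapes, and the constants in (\ref{h2}) are only lower bounds. They concern the cutoff independent energy (\ref{E}). A material shell also has surface tension and bending energy, which must be added before its mechanical stability is discussed.

\appendix

\section{The Calculation of the Dipole and Quadrupole Energies}

The Bessel recurrences give $(x_{m-1}-m)(x_m+m)=\omega^2$ on both sides of the shell. Expanding this relation, and eliminating $x_k$ between the cases $m=k$ and $m=k+1$, we obtain
\begin{eqnarray}
x_{m-1}x_m&=&\omega^2+m^2+m(x_m-x_{m-1}),\label{r1}\\
x_{k-1}x_{k+1}&=&\omega^2+K+\Big(k+\frac{\omega^2}{2k+1}\Big)x_{k+1}-\Big(k+1+\frac{\omega^2}{2k+1}\Big)x_{k-1},\label{r2}
\end{eqnarray}
where $K=k(k+1)$. Dividing each relation by its left side expresses the reciprocal products linearly in the $1/x_l$. Dividing (\ref{r1}) by $x_{m-1}$ and by $x_m$ in turn gives
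\begin{equation}\label{r3}
\frac{x_m}{x_{m-1}}+\frac{x_{m-1}}{x_m}=2+\frac1m\Big[x_m-x_{m-1}+(\omega^2+m^2)\Big(\frac1{x_m}-\frac1{x_{m-1}}\Big)\Big].
\end{equation}

We write $\simeq$ for equality after adding the two sides of the shell and taking the finite part of the $\omega$ integral. Polynomials in $\omega^2$ then drop out. By (\ref{rule}) we may integrate by parts at fixed $l$. No boundary constants arise, since the integrands have only even powers of $\omega$ at infinity. Equation (\ref{Ric}) is equivalent to $\rho^2/x^2=1-(\omega/x)'$, and so
\begin{equation}\label{parts}
x^2\simeq2x,\qquad \frac{u\rho^2}{x^2}\simeq u+\frac{\dot u}x ,
\end{equation}
where $u$ is a polynomial in $\omega^2$ or $u=\rho^{-2}$. For $l\geq1$ we define $\eta_l$ by
\begin{equation}\label{eta}
g_l=\ln(\omega/\rho)-\eta_l .
\end{equation}
We abbreviate $D=4L-3$ and use the integrals
\begin{equation}\label{ints}
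\frac1{\pi\sqrt L}\int_0^\infty\tau^j\,d\omega=\frac12,\ \frac14,\ \frac3{16},\ \frac5{32}\qquad(j=1,2,3,4),
\end{equation}
\begin{equation}
\int_0^\infty\ln\frac\omega\rho\,d\omega=-\frac{\pi\sqrt L}2,\qquad \fp\omega^2\ln\frac\omega\rho\,d\omega=\frac{\pi L^{3/2}}6 .
\end{equation}
The weights are symmetric in $l,l'$. For $J=1$ we need $w_{m-1,m}=m$; the diagonal weight $\tilde w_{ll}$ multiplies only $\omega^2$ and drops out. For $J=2$ we need \cite{Edmonds}
\begin{equation}
w_{ll}=\frac{(2l+1)L}D,\qquad w_{k-1,k+1}=\frac{3K}{2(2k+1)},\qquad \tilde w_{m-1,m}=\frac3m\quad(m\geq2).
\end{equation}

\emph{Scalar field.} Insert (\ref{r1}) and (\ref{r2}) in (\ref{Bs}) and collect the coefficient of $x_l$. This gives
\begin{eqnarray}
&&B_0\simeq2\sum_l(2l+1)x_l,\qquad B_1\doteq-2\sum_l(2l+1)x_l,\nonumber\\
&&B_2\doteq\sum_l(2l+1)\left[\frac LD\,x_l^2-\Big(\frac{15L-12}D+\frac{6\omega^2}{D^2}\Big)x_l\right].
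\end{eqnarray}
Thus $B_0-B_1\simeq4\Tr A$, which means $Q_1=-2E_0$ and $h_1=0$. For $h_2=Q_2-Q_1$ we need
\begin{equation}
B_1-B_2\simeq\sum_l(2l+1)\Big(\frac54-\frac9{4D}+\frac{6\omega^2}{D^2}\Big)x_l .
\end{equation}
Using (\ref{sums}) and integrating by parts, we find $4\pi h_2=-\frac52\pi E_0-\sum'_{l\geq0}d_l$, where
\begin{equation}
d_l=(2l+1)\,\fp\Big(\frac{18\omega^2}{D^2}-\frac9{4D}\Big)g_l\,d\omega .
\end{equation}
From $g_0=\ln(1-e^{-2\omega})$ and (\ref{eta}),
\begin{equation}\label{dl}
d_0=-\frac{\pi^2}{16}-\frac{\pi^4}{180},\qquad
\frac{d_l}{2l+1}=\frac9{4D}\Big(\frac{\pi\sqrt L}2+\int_0^\infty\eta_l\,d\omega\Big)+\frac{18}{D^2}\Big(\frac{\pi L^{3/2}}6-\int_0^\infty\omega^2\eta_l\,d\omega\Big).
\end{equation}
By (\ref{Debye}) the integrals of $\eta_l$ are of relative order $1/L$, so $d_l=15\pi/16+O(1/L)$. Hence
\begin{equation}\label{h2s}
4\pi h_2=-\frac{5\pi}2E_0-\sum_{l=0}^\infty\Big(d_l-\frac{15\pi}{16}\Big).
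\end{equation}

\emph{Electromagnetic field.} Equations (\ref{Be}), (\ref{r1}) and (\ref{parts}) give
\begin{eqnarray}
B_0&=&\sum_l(2l+1)(x_l^2+y_l^2)\simeq2\sum_l(2l+1)\Big(x_l+\frac{\omega^2}{x_l}\Big),\\
B_1&\doteq&2\sum_{m\geq2}\frac{m^2-1}m\Big[x_{m-1}x_m+\frac{(\omega^2+m^2)^2}{x_{m-1}x_m}\Big]\doteq-2\sum_l(2l+1)\Big(x_l+\frac{\omega^2+2L}{x_l}\Big).
\end{eqnarray}
Again $B_0-B_1\simeq4\Tr A$ and $h_1=0$. For the quadrupole (\ref{Be}) reads
\begin{eqnarray}
B_2&=&\sum_{l\geq1}\frac{2l+1}{LD}\Big[(L-3)^2x_l^2+\frac{((L-3)\rho^2+3L)^2}{x_l^2}\Big]\nonumber\\
&&+\sum_{k\geq2}\frac{3(K-2)}{2k+1}\Big[x_{k-1}x_{k+1}+\frac{(\omega^2+K)^2}{x_{k-1}x_{k+1}}\Big]
+\sum_{m\geq2}\frac{6\omega^2}m\Big[\frac{x_m}{x_{m-1}}+\frac{x_{m-1}}{x_m}\Big].
\end{eqnarray}
By (\ref{parts}) the first line is equivalent to
\begin{equation}
\sum_l(2l+1)\Big[\frac{2(L-3)^2}{LD}\Big(x_l+\frac{\omega^2}{x_l}\Big)+\frac{9L}{Dx_l^2}\Big].
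\end{equation}
In the second line we use (\ref{r2}) and (\ref{r3}) and collect the terms $k=l\pm1$ and $m=l,l+1$. With $\beta=54/D^2-6/L^2$ the result is
\begin{equation}
-\sum_l(2l+1)\left\{\Big[\frac{15L-18}D+\beta\omega^2\Big]x_l+\Big[\beta\omega^4+\Big(\frac{15L-18}D+\frac{54(L-1)}{D^2}\Big)\omega^2+\frac{L(21L-18)}D\Big]\frac1{x_l}\right\}.
\end{equation}
This holds down to $l=1$. The absent term $k=1$ has coefficient zero, and the absent terms $k=0$ and $m=1$ would contribute opposite amounts. Altogether
\begin{equation}\label{B12}
B_1-B_2\simeq\sum_l(2l+1)\Big[(\alpha+\beta\omega^2)(x_l+y_l)+\mu y_l-\frac\gamma{x_l}-\frac{9L}{Dx_l^2}\Big],
\end{equation}
where
\begin{equation}
\alpha=\frac{5L^2-18}{LD},\qquad \mu=\frac6L-\frac{54}{D^2},\qquad \gamma=\frac{15}2-\frac{27}{2D}-\frac{54L}{D^2}.
\end{equation}
By (\ref{parts}) with $u=\rho^{-2}$, the last three terms in the bracket are equivalent to
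\begin{equation}
\Big[\mu-\frac\tau L\Big(\gamma-\frac{18}D\tau(1-\tau)\Big)\Big]y_l-\frac{9\tau}D .
\end{equation}
By (\ref{sums}), the sum of $x_l+y_l$ over the two sides is $-\dot f_l$, and that of $y_l$ is $-\tau+\dot\eta_l-\dot f_l$. We integrate by parts, using $\dot\tau=-2\tau(1-\tau)$ and (\ref{ints}). This gives $4\pi h_2=\sum'_{l\geq1}t_l$, with
\begin{equation}\label{tl}
\frac{t_l}{2l+1}=\frac\pi{\sqrt L}\Big(-\frac{27}8-\frac{171}{16D}+\frac{27L}{2D^2}\Big)+\int_0^\infty(\Theta-\mu)\eta_l\,d\omega+\int_0^\infty(\alpha+\mu-\Theta+3\beta\omega^2)f_l\,d\omega ,
\end{equation}
\begin{equation}\label{Theta}
\Theta=\frac{\tau(2\tau-1)}L\Big(\gamma-\frac{54}D\tau(1-\tau)\Big).
\end{equation}
For large $l$ the bounds of Appendix B give $\sqrt L\int f_l\,d\omega=3\pi/64+O(1/L)$ and
\begin{equation}
t_l=2\pi\Big(-\frac{27}8+\frac54\cdot\frac3{64}\Big)+O(1/L)=-\frac{849\pi}{128}+O(1/L).
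\end{equation}
Since $\sum'_{l\geq1}1=-1$, we conclude that
\begin{equation}\label{h2e}
4\pi h_2=\frac{849\pi}{128}+\sum_{l=1}^\infty\Big(t_l+\frac{849\pi}{128}\Big).
\end{equation}

\section{Inequalities for the Bessel Functions}

We fix $l\geq1$ and drop this index. The radial equation and the Wronskian give
\begin{equation}\label{prod}
2pp''-p'^2=\frac{4\rho^2}{\omega^2}p^2-1 .
\end{equation}
Put $Z=e^{-\eta/2}$, so that $p=\omega Z^2/2\rho$, and introduce the variable $\xi$ by $d\xi=\rho\,d\omega/\omega$. Then (\ref{prod}) becomes
\begin{equation}\label{Z}
Z_{\xi\xi}=(1+U)Z-Z^{-3},\qquad U=\frac{\tau^2(6-5\tau)}{4L},\qquad 0\leq U\leq\frac8{25L}.
\end{equation}
As $\omega\to0$ we have $Z^{-4}\to1+1/(4L)$, and as $\omega\to\infty$ we have $\eta=O(\omega^{-4})$. At an interior maximum of $Z$, equation (\ref{Z}) gives $Z^{-4}\geq1+U$. At an interior minimum it gives $Z^{-4}\leq1+U$. Therefore
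\begin{equation}\label{b0}
1\leq Z^{-4}=e^{2\eta}\leq1+\frac8{25L}.
\end{equation}

In terms of $\eta$, equation (\ref{Z}) reads $\frac12\eta_{\xi\xi}=\frac14\eta_\xi^2+e^{2\eta}-1-U$. Hence $4\eta-\eta_{\xi\xi}\leq2U$. We multiply by $\chi=\omega/\rho$, for which $\chi\,d\xi=d\omega$ and $\chi_{\xi\xi}/\chi=\tau^2(4\tau-3)/L\leq1/L$. Two integrations by parts, whose boundary terms vanish, give $(4-1/L)\int\eta\,d\omega\leq2\int U\,d\omega$. By (\ref{ints}), $\int U\,d\omega=9\pi/(64\sqrt L)$, and so
\begin{equation}\label{b1}
\int_0^\infty\eta\,d\omega\leq\frac{9\pi\sqrt L}{32(4L-1)}.
\end{equation}

For a bound in the other direction put $u=1-Z$, so that $0\leq u\leq\eta/2$. From (\ref{Z}) and (\ref{b0}),
\begin{equation}
U=(1+Z^{-1}+Z^{-2}+Z^{-3}+U)u-u_{\xi\xi}\leq\Big(4+\frac1L\Big)u-u_{\xi\xi}.
\end{equation}
We now multiply by $\chi=\omega^3/\rho$, for which $\chi_{\xi\xi}/\chi=(2+3\tau+4\tau^2)/\rho^2>0$, and integrate over $\xi$. The boundary terms again vanish. Since $\int\omega^2U\,d\omega=19\pi\sqrt L/64$, we get
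\begin{equation}\label{b2}
\int_0^\infty\omega^2\eta\,d\omega\geq\frac{19\pi L^{3/2}}{32(4L+1)}.
\end{equation}

Next let $\bar\sigma=(\omega/2\rho)'=L/2\rho^3$. This function decreases, so
\begin{equation}
\int_0^\infty\sigma\bar\sigma\,d\omega=-\int_0^\infty p\,\bar\sigma'\,d\omega\geq(\inf e^{-\eta})\int_0^\infty\bar\sigma^2d\omega .
\end{equation}
We have $f\geq\sigma^2$ and $\bar\sigma^2=\tau^3/4L$. The Cauchy--Schwarz inequality and (\ref{b0}) then give
\begin{equation}\label{b3}
\int_0^\infty f\,d\omega\geq\Big(1-\frac1{3L}\Big)\frac{3\pi}{64\sqrt L}.
\end{equation}

Finally, differentiation of (\ref{prod}) gives
\begin{equation}
-\omega^2\sigma''+4\rho^2\sigma=4\rho^2\bar\sigma e^{-\eta}.
\end{equation}
We have $\omega^2\bar\sigma''/\bar\sigma=15(1-\tau)^2-3(1-\tau)\leq12(1-\tau)^2\leq2/\tau$. Consequently
\begin{equation}
-\omega^2\bar\sigma''+4\rho^2\bar\sigma\geq4\rho^2\bar\sigma\Big(1-\frac1{2L}\Big).
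\end{equation}
Both functions vanish at infinity, and $0<\sigma(0)=1/(2l+1)<\bar\sigma(0)$. The maximum principle gives
\begin{equation}
0\leq\sigma\leq\frac{2L}{2L-1}\,\bar\sigma .
\end{equation}
For $L\geq6$ this implies $\sigma^2\leq6/121$ and $f\leq\sigma^2/(1-\sigma^2)\leq\frac43\bar\sigma^2$. Thus
\begin{equation}\label{b4}
\int_0^\infty\omega^2f\,d\omega\leq\frac{\pi\sqrt L}{48}\qquad(l\geq2).
\end{equation}

\section{The Sign of the Quadrupole Energy}

Put $q=L/D$. For $l=1$ we have $q=2/5$. For $l\geq2$ we use
\begin{equation}\label{elem}
\frac14<q\leq\frac27,\qquad \frac L{4L-1}\leq\frac6{23},\qquad \frac L{4L+1}\geq\frac6{25},\qquad
\frac{2l+1}{\sqrt L}\leq2\Big(1+\frac1{8L}\Big),\qquad \sum_{l\geq2}\frac1L=\frac12 .
\end{equation}
Decimals are rounded so that the inequalities remain true.

\emph{Scalar field.} Inserting (\ref{b1}) and (\ref{b2}) in (\ref{dl}) gives
\begin{equation}
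d_l\leq\frac{\pi(2l+1)}{\sqrt L}\,\Psi_l,\qquad
\Psi_l=\frac{9q}8+3q^2+\frac{81q}{128(4L-1)}-\frac{171q^2}{16(4L+1)} .
\end{equation}
In particular $\Psi_1<0.7762$ and $d_1<1.647\pi$. Also $d_0<-0.368\pi$. For $l\geq2$ the relation $q-\frac14=3q/(4L)$ gives
\begin{equation}
L\Big(\Psi_l-\frac{15}{32}\Big)=q\Big[\frac{45}{32}+\frac{9q}4+\frac{81L}{128(4L-1)}-\frac{171qL}{16(4L+1)}\Big]\leq q(1.572-0.315q)<0.43 .
\end{equation}
By (\ref{elem}) it follows that $d_l-15\pi/16\leq\pi/L$. Therefore
\begin{equation}
\sum_{l=0}^\infty\Big(d_l-\frac{15\pi}{16}\Big)<\pi(-0.368+1.647-1.875+0.5)=-0.096\pi .
\end{equation}
Equation (\ref{h2s}) and $E_0<0.003$ now give $h_2>0.024-\frac58E_0>1/50$.

\emph{Electromagnetic field.} Write $t_l=\pi(2l+1)\Phi_l/\sqrt L$ and recall that $\eta_l$ and $f_l$ are nonnegative.

For $l=1$ the coefficients are $\alpha=0.2$, $\beta=0.66$, $\mu=0.84$ and $\gamma=0.48$. Since $|\tau(1-\tau)(2\tau-1)|<0.1$, we have $|\Theta|\leq0.78$. The weight of $f_1$ in (\ref{tl}) is then positive, and we drop that term. With (\ref{b1}),
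\begin{equation}
\Phi_1\geq-4.4325-1.62\cdot\frac9{112}>-4.563,\qquad t_1>-9.68\pi .
\end{equation}

For $l\geq2$ the last factor in (\ref{Theta}) lies between $0$ and $\gamma$, and $\gamma<15/2$. Hence $-15/(16L)\leq\Theta\leq\gamma/L$, and
\begin{equation}
\Theta-\mu\geq-\frac{111}{16L},\qquad
\alpha+\mu-\Theta\geq\alpha+\mu-\frac\gamma L=\frac54-\frac9{4D},\qquad
\beta\geq-\frac{21}{8L^2}.
\end{equation}
There are four contributions to $\Phi_l$: the explicit term of (\ref{tl}), and the terms controlled by (\ref{b1}), (\ref{b3}) and (\ref{b4}). In this order they are at least
\begin{eqnarray}
-\frac{27}8+\frac1L\Big(\frac{27q^2}2-\frac{171q}{16}\Big)&\geq&-\frac{27}8-\frac{1.96}L,\nonumber\\
-\frac{111}{16}\cdot\frac9{32(4L-1)}&\geq&-\frac{0.51}L,\nonumber\\
\frac3{64}\Big(\frac54-\frac9{4D}\Big)\Big(1-\frac1{3L}\Big)&\geq&\frac{15}{256}-\frac{0.05}L,\nonumber\\
-\frac{63}{8L}\cdot\frac1{48}&\geq&-\frac{0.17}L .
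\end{eqnarray}
Thus $\Phi_l\geq-849/256-2.7/L$, and by (\ref{elem}) we get $t_l+849\pi/128\geq-6.35\pi/L$. Equation (\ref{h2e}) gives
\begin{equation}
4\pi h_2>\pi\Big(\frac{849}{64}-9.68-3.175\Big)>0.41\pi .
\end{equation}
Hence $h_2>1/10$, which completes the proof of (\ref{h2}).

\begin{thebibliography}{99}

\bibitem{Boyer} T. H. Boyer, Phys. Rev. {\bf174}, 1764 (1968); K. A. Milton, L. L. DeRaad, Jr. and J. Schwinger, Ann. Phys. (N.Y.) {\bf115}, 388 (1978).

\bibitem{BM} C. M. Bender and K. A. Milton, Phys. Rev. D {\bf50}, 6547 (1994); G. Cognola, E. Elizalde and K. Kirsten, arXiv:hep-th/9906228.

\bibitem{BD} R. Balian and B. Duplantier, Ann. Phys. (N.Y.) {\bf104}, 300 (1977); {\bf112}, 165 (1978); \emph{Geometry of the Casimir effect}, arXiv:quant-ph/0408124.

\bibitem{SK} J. P. Straley and E. B. Kolomeisky, Phys. Rev. A {\bf90}, 012514 (2014), arXiv:1403.3453.

\bibitem{GK} R. Golestanian and M. Kardar, Phys. Rev. Lett. {\bf78}, 3421 (1997); Phys. Rev. A {\bf58}, 1713 (1998).

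\bibitem{Boasso} A. Boasso, C. D. Fosco, B. C. Guntsche and F. D. Mazzitelli, arXiv:2605.17124.

\bibitem{KS} A. R. Kitson and A. I. Signal, \emph{Zero-point energy in spheroidal geometries}, arXiv:hep-th/0511048; \emph{The Casimir effect in spheroidal geometries}, arXiv:1011.4055.

\bibitem{AD} H. Ahmedov and I. H. Duru, \emph{Boundary shape and Casimir energy}, arXiv:0804.4382.

\bibitem{Kirsten} K. Kirsten, \emph{Spectral Functions in Mathematics and Physics} (Chapman \& Hall/CRC, Boca Raton, 2002).

\bibitem{Grubb} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed. (Birkh\"auser, Boston, 1996); M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed. (Springer, Berlin, 2001).

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chap.~10.

\bibitem{BRW} M. Bordag, D. Robaschik and E. Wieczorek, Ann. Phys. (N.Y.) {\bf165}, 192 (1985); H. Li and M. Kardar, Phys. Rev. Lett. {\bf67}, 3275 (1991).

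\bibitem{Edmonds} A. R. Edmonds, \emph{Angular Momentum in Quantum Mechanics} (Princeton University Press, Princeton, 1957).

\bibitem{Seck} D. Seck, arXiv:2612.01858.

\bibitem{MO} D. M. McAvity and H. Osborn, Nucl. Phys. B {\bf406}, 655 (1993).

\end{thebibliography}

\end{document}
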